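# When Do Misperceived Time Lags Prevent Learning?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian agent learns how his actions affect outcomes while holding a wrong belief about the delay between the two. Li and Pei (2020) showed that on some open set of true states, a suitable prior makes his optimal action arbitrarily rare. We show that this happens in every state once the error in the lag, multiplied by the Kullback–Leibler divergence between the outcome distributions of two actions, exceeds a constant. The constant depends only on the shorter lag and on a lower bound for outcome probabilities. With two actions the condition is sharp up to a constant factor: when the product is small, the agent learns the truth almost surely from every regular prior. With three actions this converse fails.

## 1 Introduction

We ask how large a mistake about timing must be before it stops a Bayesian from learning which action is best. A firm may expect advertising to raise sales at once when it does so only a quarter later. It then credits each rise in sales to whatever it happens to be doing at the time. Rahmandad, Repenning and Sterman (2009) study how such mistakes impair learning in organizations.

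Li and Pei (2020) put this problem in Bayesian form. Outcomes respond to actions with lag $k^*$, the agent is sure that the lag is $k'$, and his prior gives positive weight to the true map from actions to outcome distributions, called the state. Their main theorem says that for each $\gamma>0$ there is an open set of states in which some prior keeps the long-run frequency of the optimal action below $\gamma$. That set may depend on $\gamma$, and their construction makes one outcome very unlikely under one action. The theorem does not say whether the failure can occur in a given state, or whether any state is safe from it.

We answer both questions in terms of one index,
$$|k^*-k'|\times\text{(Kullback–Leibler divergence between the outcome distributions of two actions)}.$$
Theorem 1 shows that when the index is large, the agent can be made to take any prescribed one of the two actions with frequency arbitrarily close to one. It holds for any number of actions and outcomes and for every discount factor. It covers every state once the lag error is large enough, and it implies the theorem of Li and Pei with one open set for all $\gamma$. Theorem 2 is a converse for two actions: when the index is small, the agent learns the truth almost surely, whatever regular prior he holds. So their conclusion does not extend to all states, and the critical lag error has the order of the reciprocal of the divergence.

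There are two difficulties. First, the optimal policy of a patient agent with delayed feedback has no known explicit form. For Theorem 1 we avoid computing it by using wrong states in which actions have almost no effect, so that experimentation is almost worthless. Second, the converse must cover priors with arbitrarily many states, under which the agent's switching between actions can be intricate. We show that the bound on switching that holds for two states holds, with the same constant, for any finite number.

Both proofs reduce long-run behavior to inequalities for stationary belief processes. As an application, we show that duplicating the inferior action can destroy learning, however small the index is. The restriction to two actions in Theorem 2 therefore cannot be dropped.

Our closest predecessor is Li and Pei (2020). We take from them the model, and the idea of letting two wrong states keep the agent cycling while one drift of their log odds is made small. Cycles under misspecification go back to Nyarko (1991). Esponda, Pouzo and Yamamoto (2021) and Fudenberg, Lanzani and Strack (2021) study long-run behavior when outcomes depend only on the current action, and Esponda and Pouzo (2021) study steady states of misspecified Markov decision problems. Bohren and Hauser (2021) and Frick, Iijima and Ishii (2023) ask, in other models, whether learning survives a small misspecification. The tolerance in our Theorem 2 is uniform over priors.

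Our Lemmas A.2 and A.3 adapt the average Lyapunov functions of Hofbauer (1981), as developed for stochastic population models by Schreiber, Benaïm and Atchadé (2011) and Benaïm and Schreiber (2019). Dai, Chen and Qian (2026) use stationary distributions and a reduction to faces of the belief simplex to study misspecified Thompson sampling without lags.

## 2 Model

We use the model of Li and Pei (2020). In each period $t=0,1,\dots$ the agent picks $a_t$ from a finite set $A$ with $|A|\ge2$ and sees an outcome $y_t$ in a finite set $Y$. A *state* is a family $F=(F_a)_{a\in A}$ of distributions on $Y$. The true state is $F^*$: given the past and $a_t$, the outcome $y_t$ has law $F^*_{a_{t-k^*}}$. The agent believes that in state $F$ it has law $F_{a_{t-k'}}$. The lags $k^*\ne k'$ are nonnegative integers, and actions before period 0 are arbitrary and known. His prior $\pi_0$ has finite support, and $\pi_t$ is his posterior at the start of period $t$.

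**Regular Prior Belief.** The prior is *regular* if its support contains $F^*$, each $F_a$ with $F$ in its support gives positive probability to all outcomes, and distinct states $F,G$ in its support have $F_a\neq G_a$ for all $a$.

The agent receives $v(y_t)$ in period $t$. Write $u(F,a)=\sum_y v(y)F_a(y)$. Throughout, each $F^*_a$ has full support and $u(F^*,\cdot)$ has a unique maximizer $a^*$. A strategy is *optimal* if at every history it maximizes the agent's subjective expectation of $\sum_{j\ge0}\delta^jv(y_{t+j})$. Either $\delta\in(0,1)$ or $(\delta,k')=(0,0)$.

We write $\|\cdot\|$ for the $\ell^1$ norm, $\mathrm{KL}(p\|q)=\sum_y p(y)\log\frac{p(y)}{q(y)}$, and
$$d=|k^*-k'|,\qquad \underline k=\min\{k^*,k'\},\qquad \bar k=\max\{k^*,k'\},\qquad K=\frac{\delta}{1-\delta}.$$

Given the lags and $\delta$, we distinguish two kinds of true states.

- $F^*$ is *vulnerable* if for every $\gamma>0$ there is a regular prior such that, under every optimal strategy, $\limsup_T\frac1T\sum_{t<T}\mathbf 1\{a_t=a^*\}\le\gamma$ with probability at least $1-\gamma$.
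- $F^*$ is *immune* if, under every regular prior and every optimal strategy, almost surely $\pi_t(F^*)\to1$ and $a_t=a^*$ for all large $t$.

**Remark.** By Fatou's lemma, the prior in the first definition makes the upper limit of the expected frequency of $a^*$ at most $2\gamma$. This is the quantity that Li and Pei bound.

## 3 Results

We begin with the only property of optimal strategies that the proofs need. It limits what the agent will pay for information. Let $w(F)=\max_a u(F,a)-\min_a u(F,a)$.

**Lemma 3.1.** *Suppose an optimal strategy plays $a$ with positive probability at a history with posterior $\pi$. For every action $a'$ and every Markov kernel $Q$ from $Y$ to $Y$,*
$$\sum_F\pi(F)\big[u(F,a')-u(F,a)\big]\le K\sum_F\pi(F)\,w(F)\,\|F_a-F_{a'}Q\|.\tag{3.1}$$

The proof is in Appendix B. Our first theorem gives a condition under which learning can fail.

**Theorem 1.** *For every $\underline p\in(0,1)$ there is a constant $\bar C$, depending only on $\underline p$, with the following property. Let $a,b$ be actions with $F^*_b(y)\ge\underline p$ for all $y$, and suppose that $L=\mathrm{KL}(F^*_b\|F^*_a)$ satisfies*
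$$d\cdot L\ \ge\ \bar C\,\big(1+\underline k\min\{1,L\}\big).\tag{3.2}$$
*Then for every discount factor and every $\gamma>0$ there is a regular prior on three states such that, under every optimal strategy, with probability at least $1-\gamma$,*
$$\pi_t(F^*)\to0\qquad\text{and}\qquad\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbf 1\{a_t=b\}\ge1-\gamma .$$
*In particular, $F^*$ is vulnerable if $b\ne a^*$.*

The proof is in Appendix C. Taking $a=a^*$ gives $L>0$ for every other $b$. Thus, for fixed $\underline k$, every state is vulnerable once $d$ is large, and the agent can be trapped at his worst action.

Theorem 1 also implies Theorem 1 of Li and Pei. Fix the lags, a nonconstant $v$, and $\underline p<1/|Y|$. The states for which some $b\neq a^*$ has $\min_yF_b^*(y)>\underline p$ and satisfies (3.2) strictly with $a=a^*$ form an open set that depends on neither $\gamma$ nor $\delta$. It is nonempty: let $F^*_{a^*}$ be close to a point mass at a best outcome, and let the other distributions be uniform.

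The second theorem is the converse.

**Theorem 2.** *For every $\underline p\in(0,1)$ there is a constant $\kappa>0$, depending only on $\underline p$, with the following property. If $A=\{0,1\}$, $F^*_a(y)\ge\underline p$ for all $a$ and $y$, and*
$$\|F^*_0-F^*_1\|^2\,(\bar k+K^2)\le\kappa,\tag{3.3}$$
*then $F^*$ is immune.*

The proof is in Appendix D. The constant depends neither on the prior nor on the payoff gap between the actions. Together the theorems determine the order of the critical lag error.

**Corollary 3.1.** *Let $A=\{a^*,b\}$ and fix $\delta$, $\underline p$ and $\underline k$. There are constants $0<C_-<C_+$ such that, for all lags with minimum $\underline k$ and all states with $F_b^*\ge\underline p$,*
$$d\cdot\mathrm{KL}(F^*_b\|F^*_{a^*})\le C_-\ \Rightarrow\ F^*\text{ is immune},\qquad d\cdot\mathrm{KL}(F^*_b\|F^*_{a^*})\ge C_+\ \Rightarrow\ F^*\text{ is vulnerable}.$$

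*Proof.* Take $C_+=\bar C(1+\underline k)$. For the first implication, Pinsker's inequality gives $\|F^*_b-F^*_{a^*}\|^2\le2C_-/d$. If $C_-$ is small, then $F^*_{a^*}\ge\underline p/2$ and the left side of (3.3) is at most $2C_-(1+\underline k+K^2)$. Apply Theorem 2 with $\underline p/2$. ∎

**Illustrative Example.** Let the outcome be success or failure, with success probability $1/2$ under $b$ and $1/2+\varepsilon$ under $a^*$, where $0<\varepsilon\le1/4$. Let $\delta=k'=0$. By Corollary 3.1, the critical value of $k^*$ has order $\varepsilon^{-2}$. We explain this informally.

To trap the agent, add two wrong states to his prior. In $G^+$ both actions succeed with probability about $(1+\mu)/2$, and $a^*$ has a minute advantage. In $G^-$ both succeed with probability about $(1+2\mu)/2$, and $b$ has a minute advantage. For small $\mu$, the log odds of these states move like a simple random walk in which failures push the agent toward $a^*$ and successes toward $b$.

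When he tries $a^*$, nothing responds for $k^*$ periods, so he plays it on the order of $k^*$ times. The delayed successes then move the walk by order $\varepsilon k^*$, against noise of order $\sqrt{k^*}$. If $\varepsilon^2k^*$ is large, he is back at $b$ in almost all the periods in which $a^*$ pays off. Almost all outcomes that he assigns to $a^*$ were therefore produced by $b$, and the wrong states predict these better than the truth does. Their gain per period has order $\mu\varepsilon$, while their loss has order $\mu^2$.

For the converse, take wrong states at distance $r$ from the truth. They lose order $r^2$ per period and gain at most order $r\varepsilon$ per misattributed outcome. The log odds of two such states have a drift of order at most $r$ times their step size, so the misattributed fraction is at most of order $r\sqrt{k^*}$. The gain is below the loss when $\varepsilon\sqrt{k^*}$ is small.

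**Remark.** The last argument concerns two wrong states. To handle more, we show that some combination of their log odds records the cumulative excess of misattributions over the two-state bound. Near the boundary of the belief simplex this combination drifts toward $-\infty$, which is incompatible with stationarity.

## 4 Application: A Redundant Action

Return to the example with $k^*=1$ and $\varepsilon$ small, so that the state is immune. Now give the agent a third action $c$ that in truth is an exact copy of $b$.

**Proposition 1.** *Let $(\delta,k',k^*)=(0,0,1)$ and $A=\{b,a^*,c\}$. Let the outcome be success or failure, with success preferred and true success probabilities $(\frac12,\frac12+\varepsilon,\frac12)$. This state is vulnerable for every $\varepsilon\in(0,\frac12)$.*

The proof is in Appendix E. The agent wavers between $b$ and $c$, and regards $a^*$ as a compromise that is best only on a narrow interval of beliefs. He never stays in that interval for two consecutive periods, so every outcome he assigns to $a^*$ was produced by another action.

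## 5 Discussions

**Long lags and patience.** Sharpness in Corollary 3.1 is for fixed $\underline k$ and $\delta$, and we have not optimized the constants. We leave open the case in which the shorter lag exceeds both $d$ and the reciprocal of the divergence. Theorem 1 is uniform in $\delta$, but we do not know whether the term $K^2$ in Theorem 2 is needed.

**More than two actions.** Theorem 1 holds for any action set, and Proposition 1 shows that a small index does not then imply immunity. We do not characterize the immune states in this case.

## A Probability Tools

We use Pinsker's inequality $\|p-q\|^2\le2\mathrm{KL}(p\|q)$, the bound $\mathrm{KL}(p\|q)\le\sum_y(p(y)-q(y))^2/q(y)$, the Azuma–Hoeffding inequality, the strong law for martingales with bounded increments, and the Lindeberg and Berry–Esseen theorems.

Fix a finite set $S$ of states with full support and a closed set $\mathcal R\subset\Delta(S)\times A$, called the *rule*. Let $\omega_t=(\nu_t,a_{t-\bar k},\dots,a_t)$ with $\nu_t\in\Delta(S)$, and let $\mathcal F_t$ be generated by $\omega_0,y_0,\dots,y_{t-1},\omega_t$. A *process* is a law of $(\omega_t,y_t)_{t\ge0}$ under which, for all $t$:

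1. $(\nu_t,a_t)\in\mathcal R$;
2. given $\mathcal F_t$, the outcome $y_t$ has law $F^*_{a_{t-k^*}}$;
3. $\nu_{t+1}(G)$ is proportional to $\nu_t(G)\,G_{a_{t-k'}}(y_t)$.

These conditions are linear and closed in the law, so the processes form a convex, weakly compact set. Conditioning on an event in $\mathcal F_t$ and deleting the first $t$ periods gives another process. The support of $\nu_t$ never changes. Hence every stationary process is a mixture of stationary processes in which $\nu_t$ has a fixed support, which we call the support of the process.

**Lemma A.1.** *If $(Z_t)$ is a real stationary sequence with bounded increments and $f$ is Lipschitz, then $\mathbb E[f(Z_1)-f(Z_0)]=0$.*

*Proof.* This is clear for bounded $f$. Truncate $f$ at $\pm R$ and let $R\to\infty$, using dominated convergence. ∎

**Lemma A.2.** *Let $\Gamma$ be a union of closed faces of $\Delta(S)$, and let $\psi_t=\psi(\omega_t,y_t)$ with $\psi$ continuous. Suppose $\mathbb E\psi_0\le\theta$ for every stationary process with beliefs in $\Gamma$.*

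*(i) For each $\varepsilon>0$ there are $H\ge1$ and an open $U\supset\Gamma$ such that, for every process and every $t$,*
$$\mathbb E\Big[\sum_{j=t}^{t+H-1}\psi_j\,\Big|\,\mathcal F_t\Big]\le(\theta+\varepsilon)H\quad\text{on }\{\nu_t\in U\}.$$

*(ii) Under every process, $\limsup_T\frac1T\sum_{t<T}\psi_t\le\theta$ almost surely on the event $\{\operatorname{dist}(\nu_t,\Gamma)\to0\}$.*

*Proof.* Suppose that for every $H$ some process starting in $\Gamma$ has $\mathbb E\sum_{j<H}\psi_j\ge(\theta+\varepsilon)H$. Average its first $H$ shifts and take a limit point as $H\to\infty$. The limit is stationary, has beliefs in $\Gamma$, and has $\mathbb E\psi_0\ge\theta+\varepsilon$, a contradiction.

So for some $H$, every process starting in $\Gamma$ has $\mathbb E\sum_{j<H}\psi_j<(\theta+\varepsilon)H$. By compactness, the same holds for all processes starting in some neighborhood $U$ of $\Gamma$. Conditioning and shifting gives (i). For (ii), apply (i) and the martingale strong law to consecutive blocks of length $H$, and let $\varepsilon\to0$. ∎

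**Lemma A.3.** *Let $S=\{F^*,G^+,G^-\}$ be the support of a regular prior, and suppose that optimal strategies obey $\mathcal R$ under every prior with this support. Let $A'\subset A$ and $\gamma,\theta>0$. Assume:*

*(a) At the belief that is certain of $G\in\{G^+,G^-\}$, the rule allows only one action $a$, and the other wrong state $G'$ satisfies $\sum_yF^*_a(y)\log\frac{G'_a(y)}{G_a(y)}>0$.*

*(b) Every stationary process with support $\{G^+,G^-\}$ has $\Pr(a_0\in A')\le\gamma$ and*
$$\mathrm{Gain}\equiv\mathbb E\log\frac{G^-_{a_{-k'}}(y_0)}{F^*_{a_{-k'}}(y_0)}\ge\theta .$$

*Then there is a prior with support $S$ such that, under every optimal strategy, with probability at least $1-\gamma$ we have $\pi_t(F^*)\to0$ and $\limsup_T\frac1T\sum_{t<T}\mathbf 1\{a_t\in A'\}\le\gamma$.*

*Proof.* For $G\in S$ let
$$\ell^G_t=\log\frac{G_{a_{t-k'}}(y_t)}{\sum_F\nu_t(F)F_{a_{t-k'}}(y_t)},\qquad\text{and let}\quad \ell_t=\ell_t^{G^+}+\ell_t^{G^-}.$$
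The function $\ell^G_t$ is continuous, and it is the increment of $\log\nu_t(G)$ whenever $\nu_t(G)>0$.

For a stationary process with support $\{G^+,G^-\}$, Lemma A.1 gives $\mathbb E\ell_0^{G^\pm}=0$, so $\mathbb E\ell_0^{F^*}\le-\theta$. For one with support $\{G^+\}$ or $\{G^-\}$, condition (a) makes $\mathbb E\ell_0$ a positive constant. So for a large $M$, every stationary process with beliefs in $\Gamma=\Delta(\{G^+,G^-\})$ satisfies
$$\mathbb E[\ell_0^{F^*}-M\ell_0]\le-\theta,\qquad \mathbb E[\mathbf 1\{a_0\in A'\}-M\ell_0]\le\gamma.\tag{A.1}$$

Let $Z_t=\log\pi_t(F^*)-M\log\big(\pi_t(G^+)\pi_t(G^-)\big)$, so that $Z_t\ge\log\pi_t(F^*)$. By Lemma A.2(i), there are $H$ and $z$ such that $\mathbb E[Z_{t+H}-Z_t\mid\mathcal F_t]\le-\theta H/2$ whenever $Z_t\le z$. The martingale part of $(Z_{nH})_{n}$ has increments bounded independently of the prior. By the Azuma–Hoeffding inequality there is $R$, also independent of the prior, such that with probability at least $1-\gamma$ this martingale stays below $R+n\theta H/4$ for all $n$.

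Give $G^+$ and $G^-$ equal prior weights, and give $F^*$ a weight so small that $Z_0+R\le z$. On the event just described, induction gives $Z_{nH}\le Z_0+R-n\theta H/4$, so $\pi_t(F^*)\to0$. The frequency bound follows from Lemma A.2(ii) and the second inequality in (A.1), because $\sum_{t<T}\ell_t\le-\log(\pi_0(G^+)\pi_0(G^-))$. ∎

## B Proof of Lemma 3.1

In the agent's model, choices from period $t$ onward do not affect outcomes before period $t+k'$. So he maximizes the expectation of $\sum_{j\ge0}\delta^ju(F,a_{t+j})$. Playing $a$ in period $t$ and then following the given strategy attains this maximum.

Consider the following deviation. He plays $a'$ in period $t$. Afterwards he follows the given strategy at a fictitious history, in which $a_t$ is replaced by $a$ and $y_{t+k'}$ is replaced by a draw from $Q(y_{t+k'},\cdot)$.

In his model with state $F$, the action $a_t$ directly affects only $y_{t+k'}$. The fictitious history therefore evolves like the original one, except that this outcome has law $F_{a'}Q$ in place of $F_a$. The two sequences of later actions can be coupled to agree except with probability at most $\|F_a-F_{a'}Q\|$. When they differ, the discounted loss is at most $Kw(F)$. Since the deviation is not profitable, (3.1) follows. ∎

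## C Proof of Theorem 1

Let $p=F^*_b$, $q=F^*_a$, $k=k^*$ and $L'=\mathrm{KL}(q\|p)$. Define $\chi>0$ and $\xi:Y\to\mathbb R$ by
$$\chi^2=\sum_y\frac{(q(y)-p(y))^2}{p(y)},\qquad \xi(y)=\frac1\chi\Big(1-\frac{q(y)}{p(y)}\Big).$$
Then $\mathbb E_p\xi=0$, $\mathbb E_p\xi^2=1$ and $\mathbb E_q\xi=-\chi$. Hence $|\xi|$ and $\chi$ are at most $\underline p^{-1/2}$. With Pinsker's inequality, this gives
$$L'\le\chi^2\le\frac2{\underline p}\min\{1,L\}.\tag{C.1}$$

Choose outcomes with $v(\bar y)>v(\underline y)$. For small $\mu>0$ and each action $c$, let
$$G^+_c=(1-\mu\xi)\,p+\mu^3\alpha^+_c(\mathbf 1_{\bar y}-\mathbf 1_{\underline y}),\qquad G^-_c=(1-2\mu\xi)\,p+\mu^3\alpha^-_c(\mathbf 1_{\bar y}-\mathbf 1_{\underline y}),$$
where $\alpha^\pm_a=\pm1$, $\alpha_b^\pm=0$, and $\alpha^\pm_c=-2$ for all other $c$. For small $\mu$, priors with support $\{F^*,G^+,G^-\}$ are regular. Let $\mathcal R$ consist of the belief–action pairs that satisfy (3.1) for all $a'$ when $Q$ is the identity. We verify the conditions of Lemma A.3 with $A'=A\setminus\{b\}$.

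Below, $C$ denotes constants that depend only on $\underline p$. Terms $O(\cdot)$ refer to $\mu\to0$. They may depend on all primitives, but they are uniform over processes, as is the phrase "for small $\mu$".

For beliefs on $\{G^+,G^-\}$, the right side of (3.1) is $O(\mu^6)$. So for small $\mu$ the rule allows only $a$ and $b$. It allows $a$ only if $\nu(G^+)-\nu(G^-)\ge-O(\mu^3)$, and $b$ only if $\nu(G^+)-\nu(G^-)\le O(\mu^3)$. For every $c$,
$$\log(G_c^+/G_c^-)=\mu\xi+\tfrac32\mu^2\xi^2+O(\mu^3).\tag{C.2}$$
This has negative mean under $q$ and positive mean under $p$, which gives condition (a).

Now take any stationary process with support $\{G^+,G^-\}$. Let
$$I_t=\mathbf 1\{a_t=a\},\quad x=\mathbb EI_0,\quad \beta(n)=\Pr(I_n=1\mid I_0=1),\quad X_t=\frac1\mu\log\frac{\nu_t(G^+)}{\nu_t(G^-)}-\frac12 .$$
For small $\mu$,
$$X_t>0\ \Rightarrow\ I_t=1\ \Rightarrow\ X_t\ge-1,\qquad X_{t+1}-X_t=\zeta_t-\chi I_{t-k}+O(\mu).\tag{C.3}$$
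Here $\zeta_t=\xi(y_t)+\chi I_{t-k}$ is a martingale difference with $|\zeta_t|\le C$. Lemma A.1 and (C.2) give $x=\frac{3\mu}{2\chi}+O(\mu^2)$.

The pair $(I_{-k'},I_{-k^*})$ equals $(1,1)$ with probability $x\beta(d)$, and equals each of $(1,0)$ and $(0,1)$ with probability $x(1-\beta(d))$. The conditional means of the log likelihood ratio in the definition of Gain are $-L'+O(\mu)$, $L+O(\mu)$ and $O(\mu)$ in these three cases. In the case $(0,0)$ the mean is $O(\mu^2)$. Thus
$$\mathrm{Gain}=x\big[(1-\beta(d))L-\beta(d)L'\big]+O(\mu^2).\tag{C.4}$$
It remains to bound the bracket below by a positive number independent of $\mu$ and of the process. Let $B=\sqrt k+1/\chi$, so that $B\ge\sqrt{\underline p}$.

**Claim 1.** *For small $\mu$, $\mathbb EX_0^+\le C_1Bx$, where $C_1$ depends only on $\underline p$.*

*Proof.* Let $f_R(z)=\int_0^{z^+}\min\{w,R\}\,dw$. Then
$$f_R(z')\le f_R(z)+f_R'(z)(z'-z)+\tfrac12(z'-z)^2\,\mathbf 1\{\max(z,z')>0\}.\tag{C.5}$$
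Put $V_t=X_t-\chi\sum_{j=t-k}^{t-1}I_j$. This subtracts the effects that are still pending, as in the predictor of Smith (1957). Its increments are $\zeta_t-\chi I_t+O(\mu)$, and $V_t>0$ implies $I_t=1$. Lemma A.1 and (C.5) give $\frac\chi2\,\mathbb E\min\{V_0^+,R\}\le Cx$. Letting $R\to\infty$ yields $\mathbb EV_0^+\le Cx/\chi$.

For $0\le j\le k$ let $W_j=V_0-1+\sum_{i<j}\zeta_i$. For small $\mu$ we have $W_j\le X_j$ and $X_k\le W_k+2$. In particular $\Pr(W_j>0)\le x$. Applying (C.5) $k$ times gives
$$\mathbb Ef_B(W_k)\le B\,\mathbb EV_0^++Ckx\le CB^2x.$$
Since $Bz^+\le f_B(z)+\frac12B^2\mathbf 1\{z>0\}$, we get $\mathbb EW_k^+\le CBx$. Finally, $\mathbb EX_k^+\le\mathbb EW_k^++2x$. ∎

**Claim 2.** *For each $\varepsilon>0$ there is $N_1$, depending only on $\varepsilon$ and $\underline p$, such that if $n\ge N_1B^2$, then $\beta(n)\le\varepsilon$ for small $\mu$.*

*Proof.* Choose $J$ so that a standard Brownian motion is nonnegative at all the times $1/J,2/J,\dots,1$ with probability below $\varepsilon/4$. Let $z=2JC_1/\varepsilon$ and $n_j=\lfloor jn/J\rfloor$. By Claim 1, the event that $X_{n-n_j}>zB$ for some $j\le J$ has probability at most $\varepsilon x/2$. Outside this event, $I_n=1$ implies, for small $\mu$,
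$$\sum_{i=n-n_j}^{n-1}\xi(y_i)\ge-zB-2\qquad\text{for all }j\le J.\tag{C.6}$$

The event (C.6) is increasing in each $\xi(y_i)$. Since $q/p=1-\chi\xi$ is decreasing in $\xi$, the law of $\xi$ under $p$ first-order dominates its law under $q$. By backward induction, the probability of (C.6) given $\mathcal F_0$ is at most its probability for independent draws from $p$. As $n/B^2\to\infty$, Lindeberg's theorem shows that the latter converges to the Brownian probability. The convergence is uniform in $p$ and $q$, because $\xi$ has variance one and $|\xi|\le\underline p^{-1/2}$. So this probability is at most $\varepsilon/2$ for large $N_1$, and $\Pr(I_0=I_n=1)\le\varepsilon x$. ∎

**Claim 3.** *For each $\varepsilon>0$ there is $N_2$, depending only on $\varepsilon$ and $\underline p$, such that if $k^*>k'$ and $d\ge N_2(k'+\chi^{-2})$, then $\beta(d)\le\varepsilon$ for small $\mu$.*

*Proof.* Take $N_2\ge1$, so that $k=d+k'\le2d$ and $B\le3\sqrt d$. Let $J_t=\sum_{j=t-k}^{t-k'-1}I_j$. This is the number of outcomes among $y_t,\dots,y_{t+d-1}$ that have law $q$, and it is $\mathcal F_t$-measurable. For $z\ge2$ let $m=3z\sqrt d/\chi$. Call period $t$ *early* if $I_t=1$ and $J_t\le m$.

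Suppose $I_0=I_d=1$ and period 0 is not early. By (C.3), either $X_0>z\sqrt d$ or $\sum_{i<d}\zeta_i\ge z\sqrt d$. By Claim 1, and Chebyshev's inequality conditional on $\mathcal F_0$, this has probability at most $3C_1x/z+Cx/z^2$. Fix $z$ so that this is at most $\varepsilon x/2$.

It remains to show that period 0 is early with probability at most $\varepsilon x/2$. At most $m+k'+1$ of the periods $0,\dots,d-1$ are early. Indeed, if $t$ is the last of them, all those before $t-k'$ are counted in $J_t$.

Let $\tau$ be the first early period. On $\{\tau<d\}$, for $d/2\le j\le d$ and small $\mu$,
$$X_{\tau+j}\ge-2-3z\sqrt d+\sum_{i<j}\zeta_{\tau+i}.$$
Given $\mathcal F_\tau$, the variables $\zeta_{\tau},\dots,\zeta_{\tau+d-1}$ are independent, because the actions that govern them have already been taken. All but at most $m$ of them have variance one, and $m/d\le3z/\sqrt{N_2}$. For large $N_2$ the sum therefore has variance at least $d/4$.

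Since $d\ge N_2\underline p$, the Berry–Esseen theorem gives $\Pr(I_{\tau+j}=1\mid\mathcal F_\tau)\ge c_z$ for large $N_2$. Here $c_z$ is half the probability that a standard normal variable exceeds $8z$. The expected number of plays of $a$ in periods $0,\dots,2d-1$ is $2dx$, so $\Pr(\tau<d)\,c_zd/2\le2dx$. By stationarity,
$$\Pr(\text{period 0 is early})\le\frac{m+k'+1}{d}\cdot\frac{4x}{c_z}.$$
The first factor tends to zero as $N_2\to\infty$. ∎

We now finish the proof. Apply Claims 2 and 3 with $\varepsilon=\underline p/4$. Let $N=\max\{2N_1,N_2\}$ and $\Lambda=\underline k+\chi^{-2}$.

*Case 1: $d\ge N\Lambda$.* Claim 2 applies with $n=d$ if $k^*<k'$, and Claim 3 applies if $k^*>k'$. So $\beta(d)\le\underline p/4$. By (C.1), the bracket in (C.4) is at least $L/4$.

*Case 2: $d<N\Lambda$.* Then $B^2\le2(N+1)\Lambda$, so $j=\lceil N_1B^2/d\rceil$ is at most $C\Lambda/d$. If $I_0=1$ and $I_{jd}=0$, then $I_{id}=1$ and $I_{(i+1)d}=0$ for some $i<j$. With Claim 2, this gives
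$$\tfrac34\le1-\beta(jd)\le j\,(1-\beta(d)).$$
By (C.1) and (3.2),
$$(1-\beta(d))L\ \ge\ \frac{\chi^2}{C}\cdot\frac{dL}{1+\underline k\chi^2}\ \ge\ 2\chi^2$$
if $\bar C$ is large enough in terms of $\underline p$. The bracket is then at least $\chi^2$.

In both cases, for small $\mu$, Gain is bounded away from zero over all the stationary processes considered, and $x\le\gamma$. This is condition (b), and Lemma A.3 gives the theorem. ∎

## D Proof of Theorem 2

Let $\eta=\|F^*_0-F^*_1\|$ and $h_0=\sqrt{\bar k}+K\ge1$. By (3.3), $h_0\eta\le\sqrt{2\kappa}$. Again $C$ denotes constants that depend only on $\underline p$.

Fix a regular prior. Let $S^a$ be the set of states in its support in which $a$ is strictly optimal. On $S^0\cup S^1$, which contains $F^*$, define $\nu_t(G)$ to be proportional to $\pi_t(G)w(G)$. These weights obey Bayes' rule. By Lemma 3.1 with a constant kernel, the agent plays $a$ only if
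$$\nu(S^{1-a})-\nu(S^a)\le K\sum_G\nu(G)\,\|G_a-P\|\qquad\text{for all }P\in\Delta(Y).\tag{D.1}$$
We take (D.1) as the rule $\mathcal R$.

For a stationary process, let $m_{ab}=\Pr(a_{-k'}=a,\ a_{-k^*}=b)$ and $x_a=\Pr(a_0=a)$. Let
$$s=\Pr(a_0=0,\ a_d=1)=m_{01}=m_{10},$$
so that $m_{aa}=x_a-s$. For a set $S$ of states, let $r(S)=\max_{G\in S}\max_a\|G_a-F^*_a\|$.

**Claim 4.** *There are $\kappa_0,C_2>0$, depending only on $\underline p$, with the following property. Suppose $r(S)\le r$ and $h_0\max\{r,\eta\}\le\kappa_0$. If $|S|\le2$, every stationary process with support $S$ satisfies*
$$s\le C_2h_0r\,x_i\qquad\text{for }i=0,1.\tag{D.2}$$

*Proof.* Take $\kappa_0\le\underline p/4$, so that all probabilities in the states of $S$ are at least $\underline p/2$. If $S\subset S^a$, then playing $1-a$ would require $1\le Kr$, by (D.1) with $P=F^*_{1-a}$. This is false, so $s=0$.

Otherwise $S=\{G^0,G^1\}$ with $G^a\in S^a$. Let $\sigma=\max_a\|G^0_a-G^1_a\|$, and label the actions so that action 0 attains the maximum. Put
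$$X_t=\frac1\sigma\log\frac{\nu_t(G^0)}{\nu_t(G^1)},\qquad\phi_a(y)=\frac1\sigma\log\frac{G^0_a(y)}{G^1_a(y)}.$$
Then $X_{t+1}-X_t=\phi_{a_{t-k'}}(y_t)$ and $|\phi_a|\le2/\underline p$. Since $\sum_y|\phi_0(y)|\ge1$ and $|Y|\le1/\underline p$, the mean of $\phi_0^2$ is at least $\underline p^2$ under both $F_0^*$ and $F_1^*$.

If $a_t=0$, then (D.1) with $P=G^1_0$ gives $\nu_t(G^1)\le(1+K\sigma)\nu_t(G^0)$. The case $a_t=1$ is symmetric, so
$$a_t=0\Rightarrow X_t\ge-K,\qquad a_t=1\Rightarrow X_t\le K.\tag{D.3}$$

*Drift.* Let $D_{ab}=\sum_yF^*_b(y)\phi_a(y)$. The mean of $\phi_a$ is nonnegative under $G^0_a$ and nonpositive under $G^1_a$. Hence $|D_{aa}|\le Cr$ and $|D_{ab}|\le C(r+\eta)$. Lemma A.1 gives $\sum_{a,b}m_{ab}D_{ab}=0$, so the term with $a=b=1-i$ is bounded in absolute value by the sum of the absolute values of the other three. As $s\le x_i$,
$$\sum_{a,b}m_{ab}|D_{ab}|\le C\Lambda,\qquad\text{where }\Lambda=rx_i+\eta s.\tag{D.4}$$
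Because $\bar k\max\{r,\eta\}\le\sqrt{\bar k}$, we also have
$$\mathbb E\big[(X_n-X_0)^2\mid\mathcal F_0\big]\le C\bar k\qquad\text{for }n\le\bar k.\tag{D.5}$$

*Time near the threshold.* We use a discrete form of Tanaka's local time argument. For $h\ge1$ let $h'=h+2/\underline p$, and let $f$ be convex with $f'(z)=\max\{-1,\min\{1,z/h'\}\}$. The quantity
$$f(X_1)-f(X_0)-f'(X_0)(X_1-X_0)$$
is nonnegative, and it equals $(X_1-X_0)^2/(2h')$ when $|X_0|\le h$. By Lemma A.1 and (D.4), its mean is at most $C\Lambda$. Hence $\Pr(|X_0|\le h,\ a_{-k'}=0)\le Ch\Lambda$.

By stationarity, the same bound holds for $\Pr(|X_{k'}|\le h,\ a_0=0)$. By (D.5), $|X_{k'}-X_0|\le C\sqrt{\bar k}$ with probability at least $1/2$ given $\mathcal F_0$. Therefore
$$\Pr(|X_0|\le h,\ a_0=0)\le Ch\Lambda\qquad\text{for }h\ge h_0.\tag{D.6}$$

*Misattribution.* On $\{a_0=0,\ a_d=1\}$ we have $X_0\ge-K$ and $X_d\le K$ by (D.3). The part of this event with $|X_0|\le2h_0$ has probability at most $Ch_0\Lambda$. If $2^jh_0<X_0\le2^{j+1}h_0$ with $j\ge1$, then $X_d\le K$ has conditional probability at most $C4^{-j}$ by (D.5). Summing over $j$ with (D.6) gives
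$$s\le Ch_0\Lambda=Ch_0(rx_i+\eta s).$$
Choose $\kappa_0$ with $C\kappa_0\le1/2$ to obtain (D.2). ∎

**Claim 5.** *Claim 4 holds for all $S\subset S^0\cup S^1$, with the same constants.*

*Proof.* We use induction on $|S|$. Let $|S|\ge3$ and $\varepsilon=C_2h_0r$. Suppose that a stationary process with support $S$ has $\varepsilon'\equiv s-\varepsilon x_i>0$.

Let $\mathcal V$ be the space of functions $\lambda(a,y)=\sum_{G\in S}\alpha_G\log G_a(y)$ with $\sum_G\alpha_G=0$. Given such coefficients, the stationary sequence $Z_t=\sum_G\alpha_G\log\nu_t(G)$ has increments $\lambda(a_{t-k'},y_t)$. Write $\lambda_{ab}=\sum_yF^*_b(y)\lambda(a,y)$, and define
$$\Phi\lambda=(\lambda_{00},\ \lambda_{11},\ \lambda_{01}+\lambda_{10}),\qquad m=(x_0-s,\ x_1-s,\ s).$$
By Lemma A.1, $\langle\Phi\lambda,m\rangle=0$ for all $\lambda\in\mathcal V$. We show that $\Phi(\mathcal V)$ is the whole plane $m^\perp$.

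First, $\dim\mathcal V\ge2$. Otherwise three distinct states would satisfy $\log G=\alpha\log G'+(1-\alpha)\log G''$ with $\alpha\in(0,1)$. The strict inequality of arithmetic and geometric means would then give $\sum_yG_a(y)<1$.

Second, $\Phi$ is injective. Suppose $\Phi\lambda=0$. Then the conditional mean of $Z_{t+1}-Z_t$ is $\lambda_{01}(a_{t-k^*}-a_{t-k'})$, so
$$Z_t'=Z_t-\lambda_{01}\Big(\sum_{j=1}^{k'}a_{t-j}-\sum_{j=1}^{k^*}a_{t-j}\Big)$$
is stationary and its increments are bounded martingale differences. Lemma A.1 with the strictly convex function $\sqrt{1+z^2}$ forces these increments to vanish. Both actions have positive probability because $s>0$. So $\lambda(a,\cdot)$ is constant for both $a$, and $\lambda_{aa}=0$ gives $\lambda=0$.

Thus $\Phi(\mathcal V)=m^\perp$. We can therefore choose $\lambda\in\mathcal V$ such that, for all $\tilde m=(\tilde x_0-\tilde s,\ \tilde x_1-\tilde s,\ \tilde s)$,
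$$\langle\Phi\lambda,\tilde m\rangle=\tilde s-\varepsilon\tilde x_i-\varepsilon'(\tilde x_0+\tilde x_1),$$
since the right side is linear in $\tilde m$ and vanishes at $m$. This choice has two consequences.

First, $\lambda_{00}$ and $\lambda_{11}$ are at most $-\varepsilon'$. Whatever the actions, some outcome therefore lowers $Z$ by at least $\varepsilon'$, and it has conditional probability at least $\underline p$. By stationarity, $\Pr(Z_0\le-R)>0$ for every $R$.

Second, by the induction hypothesis, $\mathbb E\lambda(a_{-k'},y_0)\le-\varepsilon'$ for every stationary process with beliefs in the boundary of $\Delta(S)$. Lemma A.2(i) gives $H$ and an open neighborhood $U$ of this boundary such that
$$\mathbb E[Z_H-Z_0\mid\mathcal F_0]\le-\varepsilon'H/2\quad\text{on }\{\nu_0\in U\}.$$
The variable $Z_0$ is bounded on $\{\nu_0\notin U\}$, so this inequality holds on $\{Z_0\le-R\}$ for large $R$.

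Let $f(z)=\min\{z,-R\}$. Then $f(Z_H)-f(Z_0)\le(Z_H-Z_0)\mathbf 1\{Z_0\le-R\}$. By Lemma A.1,
$$0=\mathbb E[f(Z_H)-f(Z_0)]\le-\tfrac12\varepsilon'H\Pr(Z_0\le-R)<0,$$
a contradiction. ∎

We return to the agent's actual play. Let $m^T_{ab}$ be the fraction of periods $t<T$ with $(a_{t-k'},a_{t-k^*})=(a,b)$. Then $|m^T_{01}-m^T_{10}|\le d/T$. By the martingale strong law, almost surely, for every $G\in S^0\cup S^1$,
$$\frac1T\log\frac{\nu_T(G)}{\nu_T(F^*)}=\sum_{a,b}m^T_{ab}\sum_yF^*_b(y)\log\frac{G_a(y)}{F^*_a(y)}+o(1).\tag{D.7}$$
For each of the finitely many sets $S$ with $h_0\max\{r(S),\eta\}\le\kappa_0$, Claim 5 and Lemma A.2(ii) also give, almost surely on $\{\nu_t(S)\to1\}$,
$$\limsup_{T}\big[m^T_{01}-C_2h_0r(S)\,(m^T_{i0}+m^T_{i1})\big]\le0\qquad\text{for }i=0,1.\tag{D.8}$$

Fix a path on which all these statements hold. Let $S=\{G:\limsup_t\nu_t(G)>0\}$, so that $\nu_t(S)\to1$. Suppose $r=r(S)>0$, and let $G\in S$ attain this distance. Choose a subsequence along which $\nu_T(G)$ is bounded away from zero and $m^T$ converges to some $m$. Write $s=m_{01}=m_{10}$ and $x_a=m_{a0}+m_{a1}$. For $x_a>0$ let $\hat F_a=\sum_bm_{ab}F^*_b/x_a$. By (D.7),
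$$\sum_ax_a\mathrm{KL}(\hat F_a\|G_a)\le\sum_ax_a\mathrm{KL}(\hat F_a\|F^*_a).\tag{D.9}$$

If $s=0$, the right side is zero and the left side is positive by regularity. So $s>0$, and $\rho=s/\min\{x_0,x_1\}$ lies in $(0,1]$. Since $\|\hat F_a-F^*_a\|=s\eta/x_a$, the right side of (D.9) is at most $2\eta^2\rho^2\min\{x_0,x_1\}/\underline p$. Pinsker's inequality gives $\|\hat F_a-G_a\|\le2\eta\rho/\sqrt{\underline p}$ for both $a$. Hence
$$r\le C_3\eta\rho,\qquad\text{where }C_3=1+2/\sqrt{\underline p}.$$

Choose $\kappa$ so that $C_3\sqrt{2\kappa}\le\kappa_0$ and $C_2C_3\sqrt{2\kappa}<1$. Then (D.8) applies to $S$, and
$$\rho\le C_2h_0r\le C_2C_3h_0\eta\,\rho<\rho,$$
a contradiction.

So $r(S)=0$, which means $\nu_t(F^*)\to1$. By (D.1) with $P=F^*_{1-a^*}$, the agent eventually plays only $a^*$. From then on, apart from finitely many periods, outcomes have law $F^*_{a^*}$ and are attributed to $a^*$. Regularity and the strong law give $\pi_t(F^*)\to1$. ∎

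## E Proof of Proposition 1

For small $\mu>0$, define $G^+$ and $G^-$ by the following success probabilities for $(b,a^*,c)$:
$$G^+:\ \tfrac12+(\mu,\ 5\mu,\ 9\mu),\qquad G^-:\ \tfrac12-(2\mu,\ 4\mu-12\mu^2,\ 6\mu).$$
Priors with support $\{F^*,G^+,G^-\}$ are regular. Let $\mathcal R$ be the myopic best-reply correspondence. For beliefs on $\{G^+,G^-\}$, put
$$X_t=\frac1{2\mu}\log\frac{\nu_t(G^+)}{(\frac12-3\mu)\,\nu_t(G^-)},\qquad \bar X=\frac1{2\mu}\log\frac{1+6\mu}{1-6\mu}=6+O(\mu).$$
The rule allows $b$ only if $X_t\le0$, allows $a^*$ only if $0\le X_t\le\bar X$, and allows $c$ only if $X_t\ge\bar X$.

Under $b$, $a^*$ and $c$, a success raises $X$ and a failure lowers it by $3$, $9$ and $15$ respectively, up to $O(\mu)$. So $a^*$ is never played twice in a row, and $b$ is never followed by $c$. If the previous action was not $a^*$, the respective drifts of $X$ are $3\mu$, $-9\mu$ and $-45\mu$, up to $O(\mu^2)$. If it was $a^*$, the drift is larger. The signs of the first and third drifts give condition (a) of Lemma A.3.

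Take a stationary process with support $\{G^+,G^-\}$, and let $x=\Pr(a_0=a^*)$. Switches into $a^*$ and out of $a^*$ each have probability $x$. Switches from $c$ to $b$ have probability at most that of leaving $b$, which is at most $x$. So $\Pr(a_0\ne a_1)\le3x$.

Applying Lemma A.1 to $\min\{X,0\}$ and to $\max\{X,\bar X\}$ gives $\mu\Pr(a_0=b)=O(x)$ and $\mu\Pr(a_0=c)=O(x)$. Hence $\mu=O(x)$.

Next apply Lemma A.1 to a convex $f$ with $f'(z)=\max\{0,\min\{1,(z+20)/40\}\}$. The drift of $X$ is always at least $-O(\mu)$. The remainder $f(X_1)-f(X_0)-f'(X_0)(X_1-X_0)$ is nonnegative, and it is at least $8^2/80$ when $a_0=a^*$. Hence $x=O(\mu)$.

Every outcome attributed to $a^*$ is a fair coin toss. Conditional on such a period, the log likelihood ratio of $G^-$ to $F^*$ has mean $-\frac12\log(1-4\varepsilon^2)+O(\mu)$. Its mean is $O(\mu)$ in periods that follow $a^*$, and $O(\mu^2)$ in all others. Therefore
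$$\mathrm{Gain}=-\tfrac x2\log(1-4\varepsilon^2)+O(\mu^2).$$
For small $\mu$, this is bounded away from zero over these processes, and $x\le\gamma$. Lemma A.3 with $A'=\{a^*\}$ completes the proof. ∎
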